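\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Tk}{{\mathcal T}}
\newcommand{\Uk}{{\mathcal U}}
\newcommand{\Rk}{{\mathcal R}}
\newcommand{\Ok}{{\mathcal O}}
\newcommand{\gk}{{\mathfrak g}}
\newcommand{\ak}{{\mathfrak a}}
\newcommand{\bk}{{\mathfrak b}}
\newcommand{\mk}{{\mathfrak m}}
\newcommand{\one}{{\bf 1}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Int}{{\rm int}\,}
\def\es{\emptyset}
\def\gam{\gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of tilings in $\R^d$]{Rigidity of tilings in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
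It is shown that the small perturbations of a patch of arbitrary measurable
tiles in $\R^d$, moved by isometries, form a real-analytic set. For translations
this set is a finite union of linear subspaces, which gives a version of Kenyon's
earthquake theorem in every dimension. When rotations are allowed and $d\ge 3$,
every singularity of a compact real algebraic set occurs, up to a smooth factor.
As a consequence of analyticity, finite local complexity can fail only along a
piece of boundary invariant under a one-parameter group of isometries, and in a
self-affine tiling only along a subspace invariant under a power of the expansion.
\end{abstract}

\maketitle

\section{Introduction}

A tiling has {\em finite local complexity} (FLC) if it contains only finitely many
different patches of each size. Most of the theory of self-affine tilings rests on
this hypothesis; examples are Solomyak's theorem on pseudo-self-affine tilings
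\cite{Sol} and Kwapisz's theorem on expansion maps \cite{Kw}. It does not follow from
having finitely many tile shapes. Rows of squares can be shifted independently, and
such sliding may be produced by a substitution, see \cite{Dan,FR,LS} and the survey
\cite{Fr}.

Is sliding the only thing that can happen? For tilings of the plane by topological
disks this was settled by R. Kenyon \cite{Ke}: small perturbations are
``earthquakes,'' and FLC can fail only along a fault line or a fault circle. More
recently, linear deformations of measurable tilings of a torus by a single tile were
found in \cite{GGRT}, and earthquakes for axis-parallel polygonal sets in the plane
were studied in \cite{DGGM}. We know of no published analog of Kenyon's theorem for
$d\ge 3$, or for general tiles in the plane. General tiles are needed in the
self-affine theory: those constructed in \cite{Sol}, for instance, may be
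disconnected.

Here we describe the small perturbations of a patch in all dimensions, for tiles
that are merely bounded and measurable. However wild the tiles are, the perturbations
form a {\em real-analytic} set. For translations they form a finite union of
{\em linear} subspaces. With rotations, in dimension three and higher, nothing like
Kenyon's classification is possible, because solids that fill space without gaps can
imitate any mechanical linkage. We then deduce that FLC is automatic unless the tile
boundaries contain a fault of a very specific form.

There are two caveats. With rotations the results are local, that is, the motions
that we find need not extend to all of space. In the applications to tilings of
$\R^d$ we assume that tile boundaries have measure zero; this always holds for
self-affine tiles.

The approach is to treat the tiling condition as a linear equation for indicator
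functions. Its Taylor expansion is controlled by a finitely generated module of
differential operators. The Cartan--K\"ahler theorem shows that the resulting formal
equations are convergent, and an estimate in the spirit of Holmgren's uniqueness
theorem leads from formal solutions back to tilings.

\section{Preliminaries}

For general background on tilings see \cite{Sol,Fr}. Labels of tiles play no role
here and are omitted.

Throughout, $G$ is a closed group of isometries of $\R^d$ containing the
translations. The main cases are $G=\R^d$ and the full isometry group. We view its Lie
algebra $\gk$ as a space of vector fields $X(x)=Mx+b$ with $M$ skew-symmetric. The
orbits of such a field are points, lines, circles or helices. The identity of $G$, or
of $G^n$, is denoted by $e$.

By a {\em tile} we mean a non-empty compact set that equals the closure of its
interior. A {\em tiling} is a covering of $\R^d$ by tiles with disjoint interiors, and
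a {\em patch} is a finite part of it. Tilings are subject to two standing assumptions:
\begin{itemize}
\item every tile is a $G$-copy (an image under an element of $G$) of one of finitely
many {\em prototiles};
\item the boundaries of the prototiles have Lebesgue measure zero.
\end{itemize}
A tiling has FLC {\em relative to $G$} if, for each $R$, its patches of diameter less
than $R$ fall into finitely many $G$-orbits.

\medskip

\noindent {\bf Notation.} $D(x,r)$ is the open Euclidean ball, and $D_r=D(0,r)$. For
bounded open sets, $U'\Subset U$ means $\overline{U'}\subset U$. A smooth function is
{\em flat} at a point if its Taylor series there is zero.

\begin{defi}
Bounded measurable sets $A_1,\ldots,A_n$ {\em tile} a set $U$ if $\sum_i\one_{A_i}=1$
almost everywhere in $U$. In this case their {\em perturbation set} is
$$
Z(U)=\{g=(g_1,\ldots,g_n)\in G^n:\ g_1A_1,\ldots,g_nA_n\ \mbox{tile}\ U\}.
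$$
\end{defi}

The set $Z(U)$ is closed, since $g\mapsto \one_{gA}$ is continuous in $L^1$. If the
$A_i$ are tiles with null boundaries and $U$ is open, then they tile $U$ exactly when
they cover $U$ and their interiors do not meet in $U$.

\medskip

\noindent {\bf Remark.} A tooth lying just outside $U$ may be carried into $U$ by an
arbitrarily small motion, so $Z(U)$ can be one-sided for trivial reasons. This is why
our theorems compare $Z(U)$ with $Z(U')$ for $U'\Subset U$.

\begin{defi}
Let $X\in\gk$. A set $B$ is {\em $X$-invariant in a ball $D$} if every orbit segment of
$X$ contained in $D$ lies either in $B$ or in its complement.

Let $V$ be a linear subspace. A closed set $B$ has a {\em wall parallel to $V$} if there
are an open ball $D$ and an open set $O\subset D$, with $\es\ne O\ne D$, such that
$$
(O+V)\cap D=O,\qquad O\cap B=\es,\qquad \partial O\cap D\subset B.
$$
\end{defi}

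If $B$ has such a wall, then $\partial B$ contains an open piece of a translate of $V$.

\begin{defi} \label{def-inf}
Let $\phi$ be a linear map of $\R^d$ with all eigenvalues of modulus greater than one.
A tiling $\Tk$ by translates of finitely many prototiles is {\em self-affine in the wide
sense}, with expansion $\phi$, if $\phi T$ is a union of $\Tk$-tiles for every $T\in\Tk$.
\end{defi}

Neither FLC nor repetitivity is required here. The second standing assumption is
automatic for these tilings, see Lemma~\ref{lem-null}.

\section{New results}

\begin{theorem} \label{thm-an}
Suppose that bounded measurable sets $A_1,\ldots,A_n$ tile a bounded open set
$U\subset\R^d$. Then there is a real-analytic subset $Z$ of a neighborhood of $e$ in
$G^n$ such that, for every open $U'\Subset U$, the inclusions
$$
Z(U)\subset Z\subset Z(U')
$$
hold in some neighborhood of $e$.
\end{theorem}

Real-analytic sets are locally path-connected \cite{Lo}. So every sufficiently small
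perturbation can be reached by a continuous motion during which $U'$ stays tiled. It
follows that a weak form of FLC holds for {\em every} finite set of prototiles.

\begin{cor} \label{cor-fin}
Fix the prototiles and $R>0$. All tilings by $G$-copies of these prototiles fall into
finitely many classes with the following property. If two tilings are in the same
class, then a patch of the first can be moved onto a patch of the second, each tile
along a path in $G$, so that the moving tiles tile $D_R$ at all times.
\end{cor}

For translations much more is true.

\begin{theorem} \label{thm-lin}
If $G=\R^d$, then the set $Z$ in Theorem~\ref{thm-an} can be taken to be a finite union
of linear subspaces of $(\R^d)^n$.
\end{theorem}

\begin{cor} \label{cor-quake}
Let $\Tk$ be a tiling of $\R^d$ with FLC relative to translations. There is
$\varepsilon>0$ such that if $|v_T|<\varepsilon$ for all $T\in \Tk$ and the sets
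$T+v_T$ form a tiling, then the sets $T+sv_T$ form a tiling for every $s\in\R$.
\end{cor}

This is the earthquake theorem for translations: any small perturbation is a stage in
a uniform rectilinear sliding. The next result shows that with rotations
Theorem~\ref{thm-an} cannot be improved in the same way.

\begin{theorem} \label{thm-univ}
Let $d\ge 3$ and let $G$ be the full isometry group. Let $S\subset\R^m$ be a compact
real algebraic set and $s_0\in S$. Then some rectangular box $Q\subset\R^d$ has a
dissection into semialgebraic tiles $A_1,\ldots,A_n$ such that the germ at $e$ of
$$
\{g\in G^n:\ g_1A_1,\ldots,g_nA_n\ \mbox{form a dissection of}\ Q\}
$$
is analytically isomorphic to the germ of $S\times\R^N$ at $(s_0,0)$, for some $N$.
\end{theorem}

We now turn to the failure of FLC.

\begin{theorem} \label{thm-fault}
Suppose that a tiling of $\R^d$ does not have FLC relative to $G$. Then there are a
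finite union $B$ of non-overlapping $G$-copies of its prototiles, a ball $D$ meeting
$\partial B$, and $X\in\gk\setminus\{0\}$ such that $B$ is $X$-invariant in $D$. In
particular, the boundary of some prototile contains a non-degenerate arc of an orbit
of a one-parameter subgroup of $G$.
\end{theorem}

Thus if the boundaries of the prototiles contain no analytic arc, all their tilings
have FLC. This covers tilings with infinitely many orientations as well.

\begin{theorem} \label{thm-saf}
Let $\Tk$ be self-affine in the wide sense, with expansion $\phi$. If $\Tk$ does not
have FLC relative to translations, then some prototile has a wall parallel to a
subspace $V$, with $0\ne V\ne\R^d$, which is invariant under a power of $\phi$.
\end{theorem}

For example, let $\phi$ be multiplication by $\lambda$ in $\C$, where no power
$\lambda^k$, $k\ge1$, is real. Then every tiling as in Definition~\ref{def-inf} has FLC.
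For these expansions, and in any dimension for self-affine tiles without segments in
their boundaries, the FLC hypothesis in results such as those of \cite{Kw,Sol} is
redundant.

\section{Proof of Theorem~\ref{thm-an}} \label{sec-an}

We write the tiling condition as the vanishing of a family of smooth functions, show
that their Taylor series generate a convergent ideal, and compare the two zero sets by
resolution of singularities.

\subsection{Reduction.}
Let $f_0,\ldots,f_n$ be integrable functions vanishing outside a ball $K$. Put
$gf=f\circ g^{-1}$. For $\psi\in C_c^\infty(\R^d)$ and $g_0,\ldots,g_n\in G$ let
$$
\Phi_\psi(g)=\sum_{i=0}^n\int (g_if_i)\,\psi=\sum_{i=0}^n\int f_i(x)\,\psi(g_ix)\,dx .
$$
This function is smooth, but in general not analytic. Nevertheless, the whole family
has a unique continuation property.

\begin{prop} \label{prop-hol}
Let $U'\Subset U$, let $y\mapsto g(y)$ be an analytic map from a neighborhood of
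$0\in\R^p$ to $G^{n+1}$, and let $\Lambda\subset\R^p$ be a linear subspace. There is
$\delta>0$, depending only on $U,U',K$ and $g$, with the following property. Let
$\alpha$ be a multi-index, and suppose that the restriction of
$\partial^\alpha(\Phi_\psi\circ g)$ to $\Lambda$ is flat at $0$ for every
$\psi\in C_c^\infty(U)$. Then $\partial^\alpha(\Phi_\psi\circ g)(y)=0$ for all
$y\in\Lambda$ with $|y|<\delta$ and all $\psi\in C_c^\infty(U')$.
\end{prop}

The proof is a direct estimate, given in Section~\ref{sec-hol}. For the rest of this
section $K$ contains $U$ and all the $A_i$, and
\begin{equation} \label{eq-f}
f_0=-\one_K,\qquad f_i=\one_{A_i}\ \ (i\ge1),\qquad g_0=e.
\end{equation}
Then $\Phi_\psi$ is a function on $G^n$. For open $U'\subset U$ we have $g\in Z(U')$ if
and only if $\Phi_\psi(g)=0$ for all $\psi\in C_c^\infty(U')$.

\subsection{The module of relations.}
Let $\Uk$ be the universal enveloping algebra of $\gk$, with its degree filtration
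$\Uk_q$. It acts on distributions on $\R^d$ by differential operators, obtained by
differentiating $f\mapsto gf$. It acts on smooth functions on $G$ by left-invariant
differential operators. Consider the left submodule
$$
\Rk=\Bigl\{P\in\Uk^{n+1}:\ \sum_iP_if_i=0\ \mbox{in}\ U\Bigr\},
\qquad \Rk_q=\Rk\cap\Uk_q^{n+1}.
$$
Let $u=(u_0,\ldots,u_n)$ be a tuple of smooth functions on $G$. By the
Poincar\'e--Birkhoff--Witt theorem, its $q$-jet at a point $g$ can be identified with the
linear functional $P\mapsto\sum_i(P_iu_i)(g)$ on $\Uk_q^{n+1}$. Write $\Rk_q^\perp$ for
the functionals that vanish on $\Rk_q$. Put $u_i^\psi(g)=\int(gf_i)\psi$. By an
{\em analytic solution} we mean a tuple $u$ of analytic germs at $e\in G$ such that
$\sum_iP_iu_i=0$ for all $P\in\Rk$.

\begin{lemma} \label{lem-jets}
For all sufficiently large $q$, each of the following sets equals $\Rk_q^\perp$:

{\bf (i)} the set of $q$-jets at $e$ of the tuples $u^\psi$, $\psi\in C_c^\infty(U)$;

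{\bf (ii)} the set of $q$-jets at $e$ of analytic solutions.
\end{lemma}

{\em Proof.} (i) The jet of $u^\psi$ is the functional
$P\mapsto\langle\sum_iP_if_i,\psi\rangle$. These functionals form a linear space whose
common kernel in the finite-dimensional space $\Uk_q^{n+1}$ is $\Rk_q$.

(ii) The graded algebra of $\Uk$ is a polynomial ring, so the graded module of $\Rk$ is
finitely generated. Hence there is $q_0$ with $\Rk_{q_0+l}=\Uk_l\Rk_{q_0}$ for all $l\ge0$.
Consider the linear system $\sum_iP_iu_i=0$, $P\in\Rk_{q_0}$, on $G$. It has analytic
coefficients, and its solutions are annihilated by all of $\Rk$. Its $l$-th prolongation
is the vector bundle $G\times\Rk_{q_0+l}^\perp$. The projections
$\Rk_{q+1}^\perp\to\Rk_q^\perp$ are onto, because $\Rk_{q+1}\cap\Uk_q^{n+1}=\Rk_q$. These
two facts say that the system is formally integrable. By the Cartan--K\"ahler theorem
in Goldschmidt's form \cite{Go1,Go2}, every element of a prolongation of an analytic,
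formally integrable system is the jet of a local analytic solution. The opposite
inclusion is clear. \qed

\subsection{The analytic set.}
Let $\Ok$ be the ring of analytic germs at $e\in G^n$, and let $\widehat\Ok$ be the ring of
formal series, with maximal ideal $\mk$. For a tuple $u$ put
$$
h_u(g)=u_0(e)+\sum_{i=1}^nu_i(g_i).
$$
Then $\Phi_\psi=h_{u^\psi}$, and the $q$-jet of $h_u$ at $e$ is determined by that of $u$.
Let $\ak\subset\Ok$ be the ideal generated by the $h_u$, where $u$ runs over the analytic
solutions. Let $\bk\subset\widehat\Ok$ be the ideal generated by the Taylor series of the
$\Phi_\psi$, $\psi\in C_c^\infty(U)$. Lemma~\ref{lem-jets} gives
$\ak\widehat\Ok+\mk^{q+1}=\bk+\mk^{q+1}$ for all large $q$. By Krull's intersection theorem,
\begin{equation} \label{eq-ab}
\ak\widehat\Ok=\bk.
\end{equation}
Choose generators $h_1,\ldots,h_r$ of $\ak$, and let $Z$ be their common zero set in a
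small neighborhood $W$ of $e$.

If $\ak=0$, then $Z=W$ and all the $\Phi_\psi$ are flat at $e$. Proposition~\ref{prop-hol},
applied to a coordinate chart, shows that $Z(U')$ is a neighborhood of $e$, and we are
done. From now on $\ak\ne0$.

\subsection{Resolution of singularities.} \label{sub-res}
We apply Hironaka's theorem \cite{Hi}, in the form given in \cite{At}, to
$F=\sum_jh_j^2$. After shrinking $W$, we get a proper analytic map $\pi$ from an analytic
manifold onto $W$ such that, in suitable coordinates centered at any given point,
$F\circ\pi$ is a monomial times a non-vanishing function.

Fix a point of $\pi^{-1}(e)$ and such coordinates $y$. Since $F\ge0$, the monomial is
$y^{2\kappa}$ for some multi-index $\kappa$. Then $|h_j\circ\pi|\le C|y^\kappa|$, so
\begin{equation} \label{eq-mon}
h_j\circ\pi=y^\kappa q_j,\qquad q_j\ \mbox{analytic},\qquad \sum_jq_j(0)^2\ne0 .
\end{equation}
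In particular, $\pi^{-1}(Z)=\{y^\kappa=0\}$ near $0$.

\begin{lemma} \label{lem-div}
For each $U'\Subset U$ there is a cube centered at $y=0$ on which
$\Phi_\psi\circ\pi=y^\kappa Q_\psi$, with $Q_\psi$ smooth, for all $\psi\in C_c^\infty(U')$.
\end{lemma}

{\em Proof.} By (\ref{eq-ab}) and (\ref{eq-mon}), the Taylor series of
$\Phi_\psi\circ\pi$ is divisible by $y^\kappa$ for every $\psi\in C_c^\infty(U)$. So for
$a<\kappa_l$ the restriction of $\partial_l^a(\Phi_\psi\circ\pi)$ to $\{y_l=0\}$ is flat at
$0$. By Proposition~\ref{prop-hol}, for $\psi\in C_c^\infty(U')$ these restrictions vanish
in a cube independent of $\psi$. Now divide by $y_1^{\kappa_1},y_2^{\kappa_2},\ldots$ in turn,
using Taylor's formula. \qed

\medskip

{\em Conclusion of the proof of Theorem~\ref{thm-an}.} On the cube of
Lemma~\ref{lem-div}, $\pi(y)\in Z$ implies $\pi(y)\in Z(U')$.

For the other inclusion, choose $j$ with $q_j(0)\ne0$. By (\ref{eq-ab}), $h_j$ is a finite
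combination, with coefficients in $\widehat\Ok$, of the Taylor series of some functions
$\Phi_{\psi_1},\ldots,\Phi_{\psi_k}$. The $\psi_l$ are supported in a common set
$U''\Subset U$, to which we apply Lemma~\ref{lem-div}. Composing the formal identity with
$\pi$ and dividing by $y^\kappa$, we see that $Q_{\psi_l}(0)\ne0$ for some $l$. Hence for
small $y$,
$$
\pi(y)\in Z(U)\ \Rightarrow\ \Phi_{\psi_l}(\pi(y))=0\ \Rightarrow\ y^\kappa=0\
\Rightarrow\ \pi(y)\in Z .
$$
Finitely many cubes on which both implications hold cover the compact fiber
$\pi^{-1}(e)$. Since $\pi$ is proper, they cover the preimage of a neighborhood of $e$.
Since $\pi$ is onto, both inclusions hold in that neighborhood. \qed

\medskip

{\em Proof of Corollary~\ref{cor-fin}.} Given a tiling, list the tiles meeting
$\overline{D_{R+1}}$ as $g_1A_1,\ldots,g_nA_n$, where the $A_i$ are prototiles. By a volume
bound only finitely many lists $(A_1,\ldots,A_n)$ occur. For each list, the tuples $g$ that
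occur lie in a compact set $C$ of tuples which tile $D_{R+1}$. Apply Theorem~\ref{thm-an}
at each point of $C$, with $U=D_{R+1}$ and $U'=D_R$. We get a neighborhood in $C$, any two
points of which are joined by a path of tuples that tile $D_R$. Finitely many of these
neighborhoods cover $C$. \qed

\section{Proof of Theorem~\ref{thm-lin}}

Now $G=\R^d$. Linearity is false for general functions, as the equation
$e^{x-a}+e^{x-b}=2e^x$ shows. What we use is that indicator functions take finitely
many values, a property that is preserved by difference operators.

\subsection{Finite-valued systems.}
A {\em system} is a tuple $f=(f_1,\ldots,f_k)$ of Borel functions with bounded support,
each taking finitely many complex values. For $w\in(\R^d)^k$ put
$$
H_w(x)=\sum_if_i(x-w_i).
$$
All the $H_w$ take values in one finite set. Let $\C[\xi]=\C[\xi_1,\ldots,\xi_d]$ act on
distributions by $\xi_j=\partial_j$. For a bounded open set $U$ let
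$$
\Rk(f,U)=\Bigl\{P\in\C[\xi]^k:\ \sum_iP_if_i=0\ \mbox{in}\ U\Bigr\}.
$$
Let $\gam$ be an analytic map from a cube centered at $0\in\R^p$ to $(\R^d)^k$, with
$\gam(0)=0$. We say that $f$ {\em obeys $\gam$ on $U$} if all Taylor coefficients at $s=0$
of the vector $(e^{-\gam_i(s)\cdot\xi})_{i\le k}$ belong to $\Rk(f,U)$. Equivalently,
$s\mapsto\int H_{\gam(s)}\psi$ is flat at $0$ for all $\psi\in C_c^\infty(U)$.

If $H_{\gam(s)}=0$ in $U$ for all small $s$, then $f$ obeys $\gam$ on $U$. Conversely, if
$f$ obeys $\gam$ on $U$ and $U'\Subset U$, then $H_{\gam(s)}=0$ in $U'$ for $|s|<\delta$, by
Proposition~\ref{prop-hol}. Here $\delta$ is the same for all systems supported in a given
ball. A linear subspace of $(\R^d)^k$ is regarded as a map $\gam$ by means of a linear
parametrization.

\begin{prop} \label{prop-span}
If $f$ obeys $\gam$ on $U$, then $f$ obeys the linear span $L$ of the image of $\gam$ on $U$.
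\end{prop}

We need two classical facts. The first is the Ehrenpreis--Palamodov theorem on
Noetherian operators, see \cite[Section 7.7]{Ho2}. Let $\Rk\subset\C[\xi]^k$ be a
submodule. There are finitely many rows $N_\nu=(N_{\nu1},\ldots,N_{\nu k})$ of differential
operators in $\xi$ with polynomial coefficients, and varieties $Y_\nu$, each the zero set
of an associated prime of $\C[\xi]^k/\Rk$, such that
\begin{equation} \label{eq-noe}
P\in\Rk\ \ \Longleftrightarrow\ \ \sum_iN_{\nu i}P_i=0\ \mbox{on}\ Y_\nu\ \mbox{for all}\ \nu.
\end{equation}

The second fact is the following.

\begin{lemma} \label{lem-exp}
Let $Y\subset\C^d$ be an irreducible variety, and let $b_1,\ldots,b_m$ be linear forms
whose pairwise differences are non-constant on $Y$. Then $e^{b_1},\ldots,e^{b_m}$ are
linearly independent over the field $\C(Y)$ of rational functions.
\end{lemma}

{\em Proof.} Write a shortest relation as $1+\sum_{i\ge2}q_ie^{c_i}=0$, with
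$q_i\in\C(Y)\setminus\{0\}$ and $c_i$ non-constant on $Y$. Any derivation of $\C(Y)$ turns it
into a shorter relation, which must be trivial. Hence $q_2e^{c_2}$ is constant and $e^{c_2}$
is rational on $Y$. But on a curve in $Y$ where $c_2$ is non-constant, $e^{c_2}$ has an
essential singularity at infinity. \qed

\subsection{Proof of Proposition~\ref{prop-span}.}
Subtracting $\gam_1$ from all the $\gam_i$ multiplies the vector $(e^{-\gam_i\cdot\xi})_i$ by an
invertible series. This does not change the module generated by its Taylor
coefficients, and the same applies to $L$. So we may assume $\gam_1=0$. We use induction
on $k$, the case $k=1$ being trivial.

Suppose that the proposition fails for $\gam$. Since $\C[\xi]^k$ is Noetherian, we can
choose a counterexample $(f,U)$ for which $\Rk=\Rk(f,U)$ is maximal. Let $E=\C[\xi]^k/\Rk$.
Call $u\in\R^d\setminus\{0\}$ {\em special} if $u\cdot\xi-c$ annihilates a non-zero element of
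$E$ for some $c\in\C$. Let $V\subset\R^d$ be the span of the special vectors.

\smallskip

{\em Step 1: $L\subset V^k$.} Put $i$ and $j$ in the same {\em group} if $\gam_i-\gam_j$ takes
all its values in $V$. We have $N_{\nu i}e^{-a\cdot\xi}=p_{\nu i}(a,\xi)e^{-a\cdot\xi}$, with
polynomials $p_{\nu i}$. By (\ref{eq-noe}) and analyticity in $s$, the fact that $f$ obeys
$\gam$ is equivalent to
\begin{equation} \label{eq-split}
\sum_ip_{\nu i}(\gam_i(s),\xi)\,e^{-\gam_i(s)\cdot\xi}=0\qquad
\mbox{for all $\nu$, all $\xi\in Y_\nu$ and all $s$}.
\end{equation}
For a dense set of $s$ we have $\gam_i(s)-\gam_j(s)\notin V$ whenever $i,j$ lie in different
groups. If $u\notin V$, then $u\cdot\xi$ is non-constant on $Y_\nu$; otherwise some
$u\cdot\xi-c$ would lie in an associated prime of $E$, and $u$ would be special. So for these
$s$, Lemma~\ref{lem-exp} shows that (\ref{eq-split}) holds with the sum restricted to any
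one group. By continuity this is true for all $s$. Using (\ref{eq-noe}) again, we conclude
that the subsystem of $f$ indexed by any group obeys the corresponding part of $\gam$ on $U$.

If there were two or more groups, then by induction each subsystem would obey the
corresponding projection of $L$, and $f$ would obey $L$. So there is only one group. As
$\gam_1=0$, we get $L\subset V^k$. Also $V\ne0$, since the proposition is trivial for $L=0$.

\smallskip

{\em Step 2: invariance along $V$.} Since $f$ does not obey $L$ on $U$, there is $x_0\in U$
such that $f$ does not obey $L$ on any ball centered at $x_0$. Take balls
$D\Subset D'\Subset U$ centered at $x_0$.

Let $u$ be special. Then there are $c\in\C$ and $P\notin\Rk$ such that the distribution
$m=\sum_iP_if_i$ satisfies $\partial_um=cm$ in $U$. Hence $m(\cdot+tu)=e^{ct}m$ in $D'$ for
all small real $t$. For such $t$ consider the system
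$$
f^t=f(\cdot+tu)-e^{ct}f .
$$
The module $\Rk(f^t,D')$ contains both $\Rk$ and $P$. Thus $f^t$ obeys $\gam$ on $D'$, and by
maximality it obeys $L$ on $D'$. Therefore
\begin{equation} \label{eq-eig}
H_w(\cdot+tu)=e^{ct}H_w\quad\mbox{a.e.\ in}\ D
\end{equation}
for all small $t$ and all $w\in L$ with $|w|<\delta$, where $\delta$ does not depend on $t$.

If $c\ne0$, then (\ref{eq-eig}) forces the finite-valued function $H_w$ to vanish in $D$,
contrary to the choice of $x_0$. So $c=0$. Applying this to a basis of $V$ consisting of
special vectors, we find that $\partial_uH_w=0$ in $D$ for all $u\in V$ and all small $w\in L$.

\smallskip

{\em Step 3: conclusion.} Let $\theta$ be a smooth probability density on $V$ with small
support, and put $\theta*H(x)=\int_VH(x-v)\theta(v)\,dv$. Almost everywhere in a smaller ball
$D''$ centered at $x_0$ we have $\theta*H_w=H_w$ by Step 2, and $\theta*H_0=H_0=0$ because $f$
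obeys $\gam$. By Step 1 the shifts $w_i$ lie in $V$, so they can be transferred to $\theta$.
This gives
$$
|\theta*H_w-\theta*H_0|\le C|w| .
$$
Hence $|H_w|\le C|w|$ a.e.\ in $D''$. The values of $H_w$ lie in a fixed finite set, so
$H_w=0$ in $D''$ for all small $w\in L$. This contradicts the choice of $x_0$. \qed

\subsection{Earthquakes.}
{\em Proof of Theorem~\ref{thm-lin}.} Near $0$, the set $Z$ of Section~\ref{sec-an} is
covered by the images of finitely many analytic maps $\gam$ from cubes into $Z$, with
$\gam(0)=0$. Indeed, if $\ak\ne0$ we take the restrictions of $\pi$ to the hyperplanes
$\{y_l=0\}$ with $\kappa_l>0$, in finitely many cubes as in Subsection~\ref{sub-res}. If
$\ak=0$ we take the identity. For each of these maps, (\ref{eq-ab}) shows that
$\Phi_\psi\circ\gam$ is flat at $0$ for all $\psi\in C_c^\infty(U)$. So the system (\ref{eq-f})
obeys $(0,\gam)$ on $U$. By Propositions~\ref{prop-span} and~\ref{prop-hol}, the span of the
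image of $\gam$ lies in $Z(U')$ near $0$, for every $U'\Subset U$. The union of these spans
contains $Z$, and hence $Z(U)$, near $0$. \qed

\medskip

{\em Proof of Corollary~\ref{cor-quake}.} Choose a point $c_T$ in each tile, in the same
position for tiles that are translates of each other. Let $R$ exceed the diameters of the
tiles. Apply Theorem~\ref{thm-lin} to the tiles meeting $D(c_T,R+2)$, with $U=D(c_T,R+1)$
and $U'=D(c_T,R)$. By FLC there are finitely many such configurations up to translation,
so one $\varepsilon<1$ serves for all of them. The balls $U'$ cover $\R^d$, and the assertion
follows for $s\in[0,1]$.

For every $y\in\R^d$, the function
$$
s\mapsto\sum_{T\in\Tk}\int_Te^{-|x+sv_T-y|^2}dx
$$
is analytic on $\R$ and equals $\pi^{d/2}$ on $[0,1]$, hence everywhere. So for each $s$ the
bounded function $\sum_T\one_{T+sv_T}-1$ has zero convolution with a Gaussian. It therefore
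vanishes almost everywhere. \qed

\section{Proof of Theorem~\ref{thm-univ}}

\subsection{Linkages.}
A {\em linkage} is a finite graph together with points $p_v\in\R^2$, one for each vertex,
such that $p_u\ne p_v$ for every edge $uv$. Some vertices are declared {\em fixed}. Its
{\em germ} is the germ at $(p_v)$ of the set of all $(x_v)$ with $|x_u-x_v|=|p_u-p_v|$ for
every edge and $x_v=p_v$ for every fixed vertex. Kapovich and Millson
\cite[Theorem B]{KM} proved that for any compact real algebraic set $S$ there is a linkage
whose space of realizations is analytically isomorphic to a finite disjoint union of
copies of $S$. So some linkage has germ isomorphic to $(S,s_0)$.

We first make the points $p_v$ distinct, using Kempe's translator (see \cite{KM}). Given
vertices $u,u'$ at $p$ and $p+\tau$, with $\tau\ne0$, add fixed vertices $o,o'$ at $a,a+\tau$
and free vertices $z,z'$ at $b,b+\tau$, where $a,b$ are generic. Add the edges
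$oz$, $o'z'$, $zz'$, $zu$, $z'u'$ and $uu'$. The two parallelograms are non-degenerate, and
$a,b,p$ are not collinear. So near the initial position this gadget imposes exactly the
condition $x_{u'}=x_u+\tau$, and $x_z,x_{z'}$ are analytic functions of $x_u$.

Now replace each vertex $v$ by a vertex $v^*$ at a generic point, fixed if $v$ is fixed.
Replace each edge $uv$ by a generically translated copy of it with two new ends, and tie
these ends to $u^*$ and $v^*$ by translators. The germ is unchanged up to isomorphism, and
all the vertices are now at distinct points.

\subsection{The dissection.}
A {\em mount} of a closed disk $D$ with center $c$ is a pair of disks $D',D''$, with
$D\subset\Int D'$ and $D'\subset\Int D''$, whose centers $c',c''$ are not collinear with $c$.

Take small disks $D_v$ centered at the points $p_v$, called {\em pins}, with pairwise
disjoint mounts. Take a disk $\Delta$ containing all these mounts in its interior, a mount of
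$\Delta$, and a square $\Sigma$ containing that mount in its interior. We cut $\Sigma$ along
circles in several ways, called {\em layers}.
\begin{itemize}
\item For each edge $uv$, cut along the boundaries of $\Delta$, its mount, all the pins, and
the mounts of all pins other than $D_u$ and $D_v$.
\item For one last layer, cut along the boundaries of all the pins, and the mounts of the
pins that belong to non-fixed vertices.
\end{itemize}
Number the layers $1,\ldots,\ell$, and put $J=[0,1]^{d-3}$ and $Q=\Sigma\times[0,\ell]\times J$.
The tiles are the rods $D_v\times[0,\ell]\times J$ and the plates $P\times[l-1,l]\times J$,
where $P$ is a piece of layer $l$ other than a pin.

\subsection{Its perturbations.}
Let $g$ be close to $e$, and suppose that the $g_iA_i$ dissect $Q$. Suppose that $A_i$ and
$A_j$ meet along an open piece of a hyperplane or of a round cylinder, away from all other
tiles. Then the images of this hypersurface under $g_i$ and $g_j$ share an open piece, so
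they coincide. The same holds for a tile meeting the complement of $Q$, which does not move.

Apply this to the faces $x_j=0$, $j\ge4$, and then successively to the faces
$x_3=0,1,\ldots,\ell-1$. We find that every $g_i$ preserves the coordinates $x_3,\ldots,x_d$, so
it is a motion of the $(x_1,x_2)$-plane. Moreover:

\smallskip

(a) the outermost piece of each layer does not move;

(b) if the pieces $i,j$ of a layer meet along a circle with center $c$, then $g_i(c)=g_j(c)$.

\smallskip

Conversely, small planar motions satisfying (a) and (b) give a dissection. Indeed, the
indicator of a piece is that of a disk or of $\Sigma$ minus those of its holes, and in each
layer the sum telescopes.

Consider a mount, and let $h$ be the motion of the piece surrounding it. By (b), its two
rings move by $h\rho''$ and $h\rho''\rho'$, where $\rho''$ and $\rho'$ are rotations about $c''$
and $c'$. The piece inside must send $c$ to $h\rho''\rho'(c)$. Since $c,c',c''$ are not
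collinear, the map $(\rho'',\rho')\mapsto\rho''\rho'(c)$ is a local analytic diffeomorphism. Thus
a mount imposes no condition on the pieces inside and outside it, and the motions of its
rings are analytic functions of theirs.

Let $x_v$ be the image of $p_v$ under the motion of the rod $v$. The last layer imposes
exactly the conditions $x_v=p_v$ for fixed $v$. The layer of an edge $uv$ requires that the
piece of $\Delta$ adjacent to $\partial\Delta$ be moved so as to send $p_u,p_v$ to $x_u,x_v$. This
is possible if and only if $|x_u-x_v|=|p_u-p_v|$, and the motion is then unique and analytic
in $x_u,x_v$. Each rod may also spin freely about its axis. So the germ of dissections is the
germ of the linkage times $\R^N$, where $N$ is the number of rods. \qed

\section{Proofs of Theorems~\ref{thm-fault} and~\ref{thm-saf}}

\subsection{From infinitely many patches to a motion.}
Suppose that a tiling has infinitely many pairwise $G$-inequivalent patches of diameter
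less than $R$. Translate the tiling so as to bring the $m$-th patch into $D_R$, and put
$U=D_{R+2}$, $U'=D_{R+1}$. After passing to a subsequence, the tiles of the $m$-th translate
that meet $U$ can be listed as $g_1^{(m)}A_1,\ldots,g_n^{(m)}A_n$. Here the $A_i$ are $G$-copies
of prototiles, $g^{(m)}\to e$, and the $m$-th patch corresponds to a fixed set $I$ of indices.
The $A_i$ do not overlap, they tile $U$, and $A_i\subset\overline{D_R}$ for $i\in I$.

Let $Z$ be given by Theorem~\ref{thm-an}, and let
$$
Z_0=\{g\in G^n:\ g_i=g_j\ \mbox{for all}\ i,j\in I\}.
$$
At most one $g^{(m)}$ lies in $Z_0$, so $e$ is in the closure of $Z\setminus Z_0$. The curve
selection lemma for semianalytic sets \cite{Lo} gives an analytic arc $\gam(s)$, $|s|<\delta$,
with $\gam(0)=e$ and $\gam(s)\in Z\setminus Z_0$ for $s>0$. By analyticity $\gam(s)\in Z$ for
small negative $s$ too. Decreasing $\delta$, we have $\gam(s)\in Z(U')$ for $|s|<\delta$.

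Put $i,j$ in the same {\em class} if $\gam_i\equiv\gam_j$, and write $\gam_c$ for the common
motion of the class $c$. At least two classes meet $I$. For distinct classes
$\gam_c^{-1}\gam_{c'}$ is analytic and non-constant. So we can fix a small $s_0>0$ at which the
velocities $X_c=\gam_c'(s_0)\gam_c(s_0)^{-1}\in\gk$ are pairwise distinct. Let
$B_c=\gam_c(s_0)\bigcup_{i\in c}A_i$. These sets cover $U'$, at least two of them meet $U'$,
and each is the closure of its interior. Hence in $U'$ none of them meets the interior of
another, and the same is true at all nearby times.

\subsection{From a motion to a fault.}
The use of the distance function below follows Bony's invariance argument \cite{Bo}.

Since $U'$ is connected, the set $\Sigma$ of its points that lie in two or more of the $B_c$ is
non-empty. Choose $p\in\Sigma$ lying in as few of the $B_c$ as possible, and a ball
$D(p,2r)\Subset U'$ that meets only those $B_c$ which contain $p$. Let $B_1,B_2$ be two of them.
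By minimality, every point of $\Sigma\cap D(p,2r)$ lies in $B_2$. In particular,
$$
p\in\partial B_1\qquad\mbox{and}\qquad\partial B_1\cap D(p,2r)\subset B_2 .
$$
Consider the relative motion
$$
\eta(s)=\gam_1(s_0)\gam_1(s)^{-1}\gam_2(s)\gam_2(s_0)^{-1}.
$$
It satisfies $\eta(s_0)=e$ and $\eta'(s_0)=X:=X_2-X_1\ne0$. For $q\in B_2\cap D(p,2r)$ and $s$
near $s_0$ we have $\eta(s)q\notin\Int B_1$, since the moving tiles do not overlap in $U'$.

Let $\rho(x)=\dist(x,\R^d\setminus\Int B_1)$. Take $x\in D(p,r)\cap\Int B_1$, and let $q$ be a
nearest point of $\R^d\setminus\Int B_1$. Then $q\in\partial B_1\cap D(p,2r)\subset B_2$. So
$|\eta(s)q-x|$ has a local minimum at $s_0$, which gives $X(q)\cdot(x-q)=0$. The linear part of
$X$ is skew-symmetric, so also $X(x)\cdot(x-q)=0$. If $\rho$ is differentiable at $x$, its
gradient is parallel to $x-q$. At points of differentiability outside $\Int B_1$ the gradient
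is zero. Thus $X\cdot\nabla\rho=0$ almost everywhere in $D(p,r)$. Being Lipschitz, $\rho$ is
constant on the orbit segments of $X$ in this ball. Hence $\Int B_1=\{\rho>0\}$, and with it
$B_1$, is $X$-invariant in $D(p,r)$.

The zero set of $X$ is empty or is an affine subspace of codimension at least two, whereas
$\partial B_1$ disconnects $D(p,r)$. So $\partial B_1$ contains a non-degenerate orbit arc. This
arc is covered by finitely many tile boundaries, and one of them contains a subarc.
Theorem~\ref{thm-fault} is proved. \qed

\subsection{Self-affine tilings.}
From now on $G=\R^d$, and $\Tk$ is self-affine in the wide sense. We choose the prototiles
among the tiles of $\Tk$. The first lemma is well known (compare \cite{Pr}); we include a proof
to show that FLC is not needed.

\begin{lemma} \label{lem-null}
The boundaries of the prototiles have measure zero.
\end{lemma}

{\em Proof.} Let $\theta$ be the maximum of $|\partial A|/|\Int A|$ over the prototiles, attained
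at $A$. For large $k$, some tile $T_0$ lies in the interior of $\phi^kA$. The boundary of
$\phi^kA$ is covered by the boundaries of its other tiles. So
$$
\theta\,|\Int\phi^kA|=|\partial(\phi^kA)|\le\theta\,(|\Int\phi^kA|-|\Int T_0|),
$$
and $\theta=0$. \qed

\begin{lemma} \label{lem-wall}
{\bf (i)} If a finite union of closed sets has a wall parallel to $V$, then so does one of
these sets.

{\bf (ii)} Let $r$ be the largest dimension of a subspace to which some prototile has a
parallel wall, and let ${\mathcal V}$ be the set of such subspaces of dimension $r$. Then
${\mathcal V}$ is countable.

{\bf (iii)} If $V\in{\mathcal V}$, then every limit point of the sequence $\phi^nV$ in the
Grassmannian belongs to ${\mathcal V}$.
\end{lemma}

{\em Proof.} (i) The set $\partial O\cap D$ is non-empty and is covered by finitely many closed
sets. So there is a smaller ball $D'$ meeting $\partial O$ such that $\partial O\cap D'$ lies in
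just one of them. Replace $(D,O)$ by $(D',O\cap D')$.

(ii) Let $(D,O)$ be a wall of a prototile $A$, parallel to $V\in{\mathcal V}$. Shrinking $D$, we may
assume that it has rational center and radius. The set $O$ is a union of components of
$D\setminus A$, and each of these is again a wall parallel to $V$. So we may assume that $O$ is one
component, and there are countably many such pairs $(D,O)$. A wall parallel to both $V$ and $V'$
is parallel to $V+V'$, as one sees by replacing a segment in $D$ with a fine staircase. By the
maximality of $r$, the pair $(D,O)$ determines $V$.

(iii) Let $(D,O)$ be a wall of $A$ parallel to $V$, and let $\phi^nV\to V_*$ along a subsequence.
Fix $x\in O$ and $q\in\partial O\cap D$. For large $n$, the set $\phi^nO$ contains the unit ball
about $\phi^nx$, and $\phi^nD$ contains the $4$-neighborhood of the segment $\phi^n[x,q]$. Choose
$y_n$ on this segment at distance exactly $1$ from the complement of $\phi^nO$. Put
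$$
O_n=\phi^nO-y_n,\qquad C_n=\overline{D_3}\setminus O_n .
$$
Let $B_n$ be the union of those tiles of $\phi^nA-y_n$ that meet $\overline{D_3}$. Along a further
subsequence $C_n\to C$ and $B_n\to B$ in the Hausdorff metric, and $B$ is a finite union of
translates of prototiles.

We claim that $O_*=D_2\setminus C$ is a wall of $B$ in $D_2$, parallel to $V_*$. It contains $D_1$
and misses a point of the unit sphere. It is disjoint from $B$, since
$B_n\cap\overline{D_3}\subset C_n$. We have $(C_n+\phi^nV)\cap\overline{D_3}=C_n$, so $C\cap D_2$ and
$O_*$ are invariant along $V_*$ in $D_2$. Finally, let $z\in\partial O_*\cap D_2$. For large $n$ there
are points of both $O_n$ and $C_n$ close to $z$, and the segment between them meets
$\partial O_n\cap\overline{D_3}\subset B_n$. Hence $z\in B$. This proves the claim, and (i) gives
$V_*\in{\mathcal V}$. \qed

\medskip

{\em Proof of Theorem~\ref{thm-saf}.} By Lemma~\ref{lem-null}, Theorem~\ref{thm-fault} applies. It
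gives a union of tiles $B$ and a ball $D$ for which $D\setminus B$ is a wall parallel to a line. So
$r\ge1$ by Lemma~\ref{lem-wall}(i), and $r<d$ because a wall is not all of $D$. Take
$V\in{\mathcal V}$. The limit points of $\phi^nV$ form a non-empty compact $\phi$-invariant subset of
the Grassmannian. By Lemma~\ref{lem-wall}, this set is contained in ${\mathcal V}$ and is countable.
A minimal invariant subset of it has an isolated point, and therefore is a periodic orbit. \qed

\section{Proof of Proposition~\ref{prop-hol}} \label{sec-hol}

We use test functions that behave like analytic functions up to a large finite order. This
device is due to Ehrenpreis and is familiar from proofs of Holmgren's theorem, see \cite{Ho1}.

Choose $\eta>0$ with $U'+D_\eta\Subset U$, and an even smooth probability density $\chi$
supported in $D_\eta$. Put $\chi_N(x)=N^d\chi(Nx)$. Fix $\psi\in C_c^\infty(U')$, let $a=|\alpha|$, and
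define
$$
\psi_N=\psi*\chi_N*\cdots*\chi_N\qquad(N\ \mbox{factors}\ \chi_N).
$$
Then $\psi_N\in C_c^\infty(U)$. The convolution of the $N$ factors has mean zero and second moment at
most $\eta^2/N$. So $\psi_N\to\psi$ uniformly, together with each derivative. Putting at most one
derivative on each factor $\chi_N$ and the rest on $\psi$, we get
\begin{equation} \label{eq-ehr}
\|\partial^\beta\psi_N\|_\infty\le C_\psi\,(C_1N)^{|\beta|},\qquad|\beta|\le N+a .
\end{equation}
Here and below $C_1,C_2$ and $r$ depend only on $U,U',K,g$, whereas $C_\psi$ denotes constants that
may depend on everything except $N$ and $y$.

Choose $r>0$ such that the maps $y\mapsto g_i(y)x$ extend holomorphically to the complex polydisk of
radius $2r$ about $0$, and are bounded there uniformly for $x\in K$. Fix $i$, $x\in K$ and a real $y'$
with $|y'|_\infty\le r$. Let $T$ be the Taylor polynomial of $\psi_N$ of degree $N+a$ at the point
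$g_i(y')x$. By (\ref{eq-ehr}),
$$
|T(z)|\le C_\psi\exp\bigl(C_1N\,|z-g_i(y')x|_1\bigr),\qquad z\in\C^d .
$$
Hence $|T(g_i(y)x)|\le C_\psi e^{C_2N}$ on the polydisk. The functions $\psi_N(g_i(y)x)$ and
$T(g_i(y)x)$ have the same derivatives at $y'$ up to order $N+a$. Applying Cauchy's inequalities to the
second one and integrating against $f_i$, we obtain
\begin{equation} \label{eq-cau}
|\partial^\beta(\Phi_{\psi_N}\circ g)(y')|\le C_\psi\,e^{C_2N}\,\beta!\,r^{-|\beta|},
\qquad|\beta|\le N+a .
\end{equation}

By assumption, $\partial^\alpha(\Phi_{\psi_N}\circ g)$ is flat at $0$ along $\Lambda$. Let $y\in\Lambda$ with
$|y|_\infty\le r$. Taylor's formula of order $N$ on the segment $[0,y]$ and (\ref{eq-cau}) give
\begin{eqnarray*}
|\partial^\alpha(\Phi_{\psi_N}\circ g)(y)| & \le &
\sum_{|\beta|=N}\frac{|y^\beta|}{\beta!}\,C_\psi\,e^{C_2N}(\alpha+\beta)!\,r^{-N-a}\\
& \le & C_\psi\,(N+a)^{a+p}\bigl(e^{C_2}|y|_\infty/r\bigr)^N .
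\end{eqnarray*}
If $|y|<\delta:=re^{-C_2}$, the right-hand side tends to zero as $N\to\infty$. The left-hand side tends
to $|\partial^\alpha(\Phi_\psi\circ g)(y)|$, which must therefore vanish. \qed

\end{document}
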